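\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathcal{P}}
\def\C{\mathcal{C}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Failure of the Pach--Sharir Bound for Conics over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the reals, points and conics satisfy the Szemer\'edi--Trotter bound whenever any two of the points lie on boundedly many of the conics. We prove that this form of the Pach--Sharir theorem is false over every large prime field. It fails by a power of $p$, for sets of fewer than $p$ points, with at most two conics through any two of the points. When a larger constant multiplicity is allowed, the trivial bound obtained by counting pairs is essentially optimal. As applications, we show that the real partition theorem for conics has no analogue over $\F_p$, and that small point-conic configurations cannot in general be lifted to characteristic zero, even after discarding almost all incidences. The examples are reductions of random Lorentzian lattices modulo a prime dividing the discriminant.
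\end{abstract}

\section{Introduction}
Let $\P$ be a finite set of points and $\C$ a finite set of curves in the plane over a field, and write $I(\P,\C)$ for the number of pairs in $\P\times\C$ in which the point lies on the curve. For lines in $\R^2$, Szemer\'edi and Trotter \cite{ST} proved that
\begin{equation}\label{ST}
I(\P,\C)\ll |\P|^{2/3}|\C|^{2/3}+|\P|+|\C|.
\end{equation}
The standard extension to curves is due to Pach and Sharir \cite{PS}. Following \cite{SSZ}, we say that an arrangement $(\P,\C)$ of points and irreducible curves of bounded degree has \emph{$d$ degrees of freedom and multiplicity $t$} if any $d$ points of $\P$ lie on at most $t$ curves of $\C$. Every such arrangement in $\R^2$ satisfies
\[
I(\P,\C)\ll |\P|^{\frac{d}{2d-1}}|\C|^{\frac{2d-2}{2d-1}}+|\P|+|\C|.
\]
In particular, \eqref{ST} holds for every real arrangement with two degrees of freedom. Sheffer, Szab\'o and Zahl \cite{SSZ} proved the same bounds over $\mathbb C$, up to a factor $|\P|^{\varepsilon}$.

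Over a prime field $\F_p$, the first nontrivial bound for lines was found by Bourgain, Katz and Tao \cite{BKT}, and a much stronger one by Stevens and de~Zeeuw \cite{SdZ}. Mohammadi, Pham and Warren \cite{MPW} used the latter to treat irreducible conics. For $|\P|\ll p^{15/13}$ they obtained a bound with leading term $(|\P||\C|)^{23/27}$, and they pointed to the Pach--Sharir theorem as its real counterpart.

Recently, Lewko \cite{Lewko} and Miao and Xie \cite{MX} proved the sharp estimate
\begin{equation}\label{STp}
I(\P,\C)\ll |\P|^{2/3}|\C|^{2/3}+|\P|+|\C|+\frac{|\P||\C|}{p}
\end{equation}
for lines in $\F_p^2$. The last term is the number of incidences in a random arrangement. Makhul and Warren \cite{MW} deduced a bound for conics with leading term $(|\P||\C|)^{5/6}$. Le Quang-Ham \cite{LQH} extended \eqref{STp} to curves taken from a two-parameter polynomial family, and Pham, Shen, Tran and Xue \cite{PSTX} proved a version of the Guth--Katz theorem over $\F_p$. These results suggest that real incidence theorems should remain true over $\F_p$ once the random term is added.

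We show that this expectation is wrong, already for conics with two degrees of freedom. Throughout, a \emph{parabola} is an irreducible conic of the form $y=ax^2+bx+c$ with $a\ne0$. Two distinct parabolas meet in at most two points of $\F_p^2$.

\subsection{Point-conic incidences for small sets}
If a real arrangement has two degrees of freedom and every curve contains $k\ge2$ of the points, then \eqref{ST} gives
\begin{equation}\label{richreal}
|\C|\ll \frac{|\P|^2}{k^3}+\frac{|\P|}{k}.
\end{equation}
Our first result violates \eqref{richreal} with multiplicity two, which is the multiplicity of unit circles in the real plane.

\begin{theorem}\label{thm:two}
Let $\delta=1/2500$, let $p$ be a sufficiently large prime, and let $2\le k\le p^{\delta}$ be an integer. There exist a set $\P\subset\F_p^2$ with $p^{1/2}\le|\P|\le p^{1-\delta}$ and a set $\C$ of parabolas, each containing exactly $k$ points of $\P$, such that any two points of $\P$ lie on at most two parabolas of $\C$, and
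\[
|\C|\gg \frac{|\P|^2}{k^{11/4}}.
\]
In particular, for $k=\lfloor p^\delta\rfloor$,
\[
I(\P,\C)\gg p^{\delta/12}\Big(|\P|^{2/3}|\C|^{2/3}+|\P|+|\C|+\frac{|\P||\C|}{p}\Big).
\]
\end{theorem}

Since $|\P|\le p^{1-\delta}$, a typical parabola misses $\P$ altogether. This separates our examples from the familiar ones built from a whole finite plane, whose incidences are accounted for by the last term of \eqref{STp}.

One may ask whether some weaker form of \eqref{richreal} survives. Over any field, counting pairs of points gives the trivial bound
\begin{equation}\label{trivial}
|\C|\ll \frac{t|\P|^2}{k^2}
\end{equation}
for multiplicity $t$. The next theorem shows that the exponent $2$ of $k$ cannot be replaced by any larger constant independent of $t$.

\begin{theorem}\label{thm:trivial}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $t\ge2$, let $p$ be a sufficiently large prime, and let $2\le k\le p^\delta$ be an integer. There exist a set $\P\subset\F_p^2$ with $p^{1/2}\le|\P|\le p^{1-\delta}$ and a set $\C$ of parabolas, each containing exactly $k$ points of $\P$, such that any two points of $\P$ lie on at most $t$ parabolas of $\C$, and
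\[
|\C|\gg_{\varepsilon,t} \frac{|\P|^2}{k^{2+2/t+\varepsilon}}.
\]
\end{theorem}

\subsection{The range in which the bound fails}
If $|\C|\ge|\P|^2$, then two degrees of freedom and the Cauchy--Schwarz inequality give $I(\P,\C)\ll|\C|$ over every field. By allowing larger point sets, we show that \eqref{STp} fails at every exponent between this range and the balanced case $|\C|=|\P|$.

\begin{theorem}\label{thm:range}
For every $1<\beta<2$ there are $t$ and $\delta>0$ with the following property. For every sufficiently large prime $p$ there is an arrangement $(\P,\C)$ of points and parabolas in $\F_p^2$, with two degrees of freedom and multiplicity $t$, such that $|\C|\asymp_\beta|\P|^\beta$ and
\[
I(\P,\C)\ge p^{\delta}\Big(|\P|^{2/3}|\C|^{2/3}+|\P|+|\C|+\frac{|\P||\C|}{p}\Big).
\]
\end{theorem}

Parabolas form a three-parameter family. Thus, over $\F_p$, having two algebraic parameters as in \cite{LQH} and having two degrees of freedom lead to different incidence exponents.

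In Section \ref{sec:app} we give two applications. We show that there is no nontrivial partition theorem for conics over $\F_p$, and that our configurations cannot be modelled, even approximately, in a real space of prescribed dimension.

\begin{remark}
We prove no new upper bound. Our examples do not contradict bounds whose exponents are computed from the dimension of the family, such as $|\P|^{5/9}|\C|^{8/9}$ for arbitrary conics. The multiplicity condition concerns pairs of points of $\P$, as in \cite{FPSSZ,SSZ}; we make no claim about the variant in which it is imposed on all pairs of points of the plane. We also do not decide the case $t=1$, the range $|\C|\le|\P|$, or the case $|\P|\le p^{c}$ with $c$ small.
\end{remark}

\subsection{The idea of the construction}
We take a lattice of large rank carrying an integral Lorentzian form whose reduction modulo $p$ has rank three. Short isotropic vectors $\xi$ reduce to points of a conic, and so index vertical lines in $\F_p^2$. Arbitrary short vectors $\gamma$ reduce to quadratic polynomials, and the value of $\gamma$ on the line $\xi$ is recorded by the small integer $\ip{\gamma}{\xi}$. The resulting plane configuration has the combinatorics of a real configuration of large dimension. To control the multiplicities, we choose the lattice at random and apply the Siegel--Weil formula.

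Placing the points on a few vertical lines goes back to Elekes \cite{Elekes}. Pairing two boxes of lattice vectors, and passing to subsets to remove complete bipartite graphs, is the method behind the point-hyperplane constructions of Brass and Knauer \cite{BK} and Balko, Cibulka and Valtr \cite{BCV}. The new ingredient is the collapse of the dimension modulo $p$.

\section{From lattices to parabolas}
Fix an integer $s\ge2$, let $p$ be an odd prime, and put
\[
h=(s+2)(s+3)+7,\qquad v=h-2,\qquad \Delta=p^{(h-3)/2}.
\]
Note that $v\ge s^2$. Implied constants may depend on $s$ and $t$, but never on $p$ or $k$. We equip $\R^h$ with the Euclidean norm $|\cdot|$ and with the form
\[
\ip{x}{y}=-x_1y_1+x_2y_2+\dots+x_hy_h,
\]
so that $|\ip{x}{y}|\le|x||y|$. In the standard basis of the lattice $\Lambda_0=\Z^3\oplus\sqrt p\,\Z^{h-3}$, this form is diagonal with entries $-1,1,1,p,\dots,p$.

A lattice $\Lambda\subset\R^h$ is \emph{admissible} if the form is integer-valued on $\Lambda$ and $\Lambda\otimes\Z_\ell$ is isometric to $\Lambda_0\otimes\Z_\ell$ for every prime $\ell$. Such a lattice has covolume $\Delta$. It also admits a homomorphism $\pi\colon\Lambda\to\F_p^3$ with
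\[
\ip{x}{y}\equiv\ip{\pi x}{\pi y}\pmod p,
\]
where $\F_p^3$ carries the nondegenerate form $-x_1y_1+x_2y_2+x_3y_3$.

Given an admissible $\Lambda$ and $A,R>0$, define
\[
X=\{\xi\in\Lambda\text{ primitive}:\ \ip{\xi}{\xi}=0,\ \xi_1>0,\ |\xi|\le R\},\qquad L=\{\gamma\in\Lambda:|\gamma|\le A\}.
\]
Some ball of radius $A/2$ contains $\gg A^h/\Delta$ points of $\Lambda$. Taking differences gives
\begin{equation}\label{Lsize}
|L|\gg A^h/\Delta.
\end{equation}
Distinct $\xi,\xi'\in X$ are not proportional. Since the form is Lorentzian,
\begin{equation}\label{nonorth}
0<|\ip{\xi}{\xi'}|\le R^2,
\end{equation}
and the form is positive definite on the orthogonal complement of $\xi$ and $\xi'$. For such a pair, put
\[
e_{\xi,\xi'}(\gamma)=(\ip{\gamma}{\xi},\ip{\gamma}{\xi'}),\qquad
S(\xi,\xi')=\{\gamma\in\Lambda:\ e_{\xi,\xi'}(\gamma)=0,\ |\gamma|\le2A\}.
\]
Two elements of $L$ in the same fibre of $e_{\xi,\xi'}$ differ by an element of $S(\xi,\xi')$.

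\begin{lemma}\label{lem:reduce}
Suppose that $R^2<p$ and $2AR<p$. Let $Y\subset X$ have $k+1\ge3$ elements. Let $L'\subset L$ be such that $e_{\xi,\xi'}$ is at most $t$-to-one on $L'$ for all distinct $\xi,\xi'\in Y$. Then there exist a set $\P\subset\F_p^2$ and a set $\C$ of parabolas with
\[
|\P|=k(2\lfloor AR\rfloor+1),\qquad |\C|\ge\frac{|L'|}{2t},
\]
such that every parabola of $\C$ contains exactly $k$ points of $\P$, and any two points of $\P$ lie on at most $t$ parabolas of $\C$.
\end{lemma}

\begin{proof}
By \eqref{nonorth}, $\ip{\pi\xi}{\pi\xi'}\ne0$ for distinct $\xi,\xi'\in Y$. Hence the isotropic vectors $\pi\xi$ are nonzero and pairwise non-proportional. Every isotropic line in $\F_p^3$ but one is spanned by a vector
\[
\psi(x)=(1+x^2,\,1-x^2,\,2x),\qquad x\in\F_p.
\]
After deleting one element of $Y$, we may therefore write $\pi\xi=u_\xi\psi(x_\xi)$ for the remaining $k$ elements, where $u_\xi\ne0$ and the $x_\xi$ are distinct. Set
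\[
\P=\{(x_\xi,\,u_\xi^{-1}n):\ \xi\in Y,\ n\in\Z,\ |n|\le AR\}.
\]
As $2AR<p$, different integers $n$ give different points.

For $\gamma\in L'$, the polynomial $f_\gamma(x)=\ip{\pi\gamma}{\psi(x)}$ has degree at most two, and
\[
f_\gamma(x_\xi)=u_\xi^{-1}\ip{\gamma}{\xi},\qquad |\ip{\gamma}{\xi}|\le AR.
\]
So its graph contains exactly $k$ points of $\P$. Two points on the same vertical line lie on no common graph. If the graph of $f_\gamma$ passes through two given points of $\P$ above $x_\xi\ne x_{\xi'}$, then the pair of integers $e_{\xi,\xi'}(\gamma)$ is determined, which leaves at most $t$ choices of $\gamma$. In particular, there are at least $|L'|/t$ distinct graphs.

Finally, apply the bijection $(x,y)\mapsto(x,y+cx^2)$ to the points and the graphs. For a suitable $c\in\F_p$, at most a proportion $1/p$ of the new graphs are lines, and we discard these.
\end{proof}

\section{Mean values over admissible lattices}
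We begin by recalling the Siegel--Weil formula. Let $j\ge1$ and $J=j(j+1)/2$. Consider the map sending a $j$-tuple of vectors to its Gram matrix with respect to $\ip{\cdot}{\cdot}$. We do this both on $\R^h$ and on $\Lambda_0\otimes\Q_\ell=\Q_\ell^h$, and we identify a symmetric matrix with its $J$ entries on and above the diagonal. We use Lebesgue measure on $\R$, and the Haar measure on $\Q_\ell$ for which $\Z_\ell$ has mass one.

The Gram map is a submersion on the open set of linearly independent tuples. On that set, Haar measure therefore disintegrates into measures carried by the fibres and depending continuously on the Gram matrix $G$. We denote them by $\omega_{G,\infty}$ and $\omega_{G,\ell}$, and put $\sigma_\ell(G)=\omega_{G,\ell}\big((\Z_\ell^h)^j\big)$.

Let $\mathrm O$ be the orthogonal group of $V=\Lambda_0\otimes\Q$. Choose $g=(g_\infty,g_f)$ in $\mathrm O(\Q)\backslash \mathrm O(\mathbb A)$ according to the invariant probability measure, and set
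\[
\Lambda=g_\infty^{-1}\big(V\cap g_f(\Lambda_0\otimes\widehat\Z)\big).
\]
This is a random admissible lattice, and $\E$ denotes expectation with respect to it. The only fact we need about its distribution is the following. It is \cite[Th\'eor\`eme 5]{Weil}, applied to test functions whose finite part is the indicator function of $(\Lambda_0\otimes\widehat\Z)^j$.

\begin{theorem}[Siegel--Weil]\label{thm:SW}
Let $h>2j+2$, let $G$ be a symmetric $j\times j$ integer matrix, and let $U\subset(\R^h)^j$ be a Borel set. The expected number of linearly independent tuples in $\Lambda^j\cap U$ with Gram matrix $G$ is
\[
\Delta^{-j}\,\omega_{G,\infty}(U)\prod_\ell\sigma_\ell(G).
\]
\end{theorem}

We need bounds for the local factors that are uniform in both $G$ and $p$. Let $\nu(G)$ be the number of $j$-tuples of vectors in $\F_p^3$ whose Gram matrix is $G$ modulo $p$.

\begin{lemma}\label{lem:local}
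Let $j\le s+2$, and let $G$ be a symmetric $j\times j$ integer matrix.
\begin{enumerate}
\item[(i)] If $U$ is a product of balls of radii $R_1,\dots,R_j$ centred at the origin, then $\omega_{G,\infty}(U)\ll(R_1\cdots R_j)^{h-j-1}$.
\item[(ii)] We have $\prod_{\ell\ne p}\sigma_\ell(G)\ll1$ and $\sigma_p(G)\ll p^{J-3j}\nu(G)$.
\item[(iii)] If $j=1$, then $\prod_\ell\sigma_\ell(0)\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a random tuple has continuous density $\phi$, and that the density of its Gram matrix is at most $M$ near $G$. Then the integral of $\phi$ against the fibre measure at $G$ is at most $M$. Indeed, by continuity in $G$ this holds for every continuous minorant of $\phi$ with compact support in the set of independent tuples, and we may take the supremum. So for the upper bounds it is enough to bound the densities of random Gram matrices.

(i) Dilating the $i$th vector by $R_i$ multiplies the measure on tuples by $R_i^h$ and the measure on Gram matrices by $R_i^{j+1}$. We may thus assume that all $R_i=1$, and dominate the indicator function of $U$ by a multiple of the standard Gaussian density. The Gram matrix of a Gaussian tuple is $W-zz^T$, where $z\in\R^j$ is Gaussian and $W$ is an independent Wishart matrix. The density of $W$ is a constant multiple of $\det(W)^{(h-j-2)/2}e^{-\operatorname{tr}W/2}$ on positive definite matrices. This is bounded, and hence so is the density of $W-zz^T$.

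(ii) Let $\ell$ be any prime, let $h-3\le h'\le h$, and let $u_1,\dots,u_{h'}$ be $\ell$-adic units. Let $z_1,\dots,z_{h'}$ be independent and uniform in $\Z_\ell^j$. We claim that
\begin{equation}\label{density}
\textstyle\sum_i u_iz_iz_i^T\ \text{ has a continuous density on $\Z_\ell^J$, equal to } 1+O(\ell^{-2}).
\end{equation}
There are at most $\ell^{aJ}$ characters of $\Z_\ell^J$ of order $\ell^a$. For $a\ge1$, such a character sends $u_izz^T$ to $\exp(2\pi \mathrm i\,Q(z)/\ell^a)$, where $Q$ is an integral quadratic form with a coefficient prime to $\ell$. Some partial derivative of $Q$ has a coefficient that is a unit or twice a unit. Squaring and differencing gives
\[
\big|\E_z\exp(2\pi\mathrm i\,Q(z)/\ell^a)\big|^2\le\Pr_w\big(\nabla Q(w)\equiv0\bmod\ell^a\big)\le2\ell^{-a}.
\]
Since $h'\ge2J+4$, the absolute values of the nontrivial Fourier coefficients of the sum in \eqref{density} add up to at most
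\[
\sum_{a\ge1}\ell^{aJ}(2\ell^{-a})^{h'/2}\ll\ell^{-2}.
\]
This proves \eqref{density}. For $\ell\ne p$ we take $h'=h$ and obtain $\sigma_\ell(G)\le1+O(\ell^{-2})$, which gives the first estimate.

For $\ell=p$, the Gram matrix of a uniform tuple is $G_1+pG_2$. Here $G_1$ comes from the first three coordinates, while $G_2$ is independent of $G_1$ and has density $O(1)$, by \eqref{density} with $h'=h-3$. Given $G_1$, the sum is supported on the residue class of $G_1$ modulo $p$, where it has density $O(p^J)$. The probability that $G_1\equiv G\pmod p$ is $\nu(G)p^{-3j}$, and the second estimate follows.

(iii) The upper bound follows from (ii), as $\nu(0)=p^2$. Let $\ell\ne p$. The vectors divisible by $\ell^a$ contribute $O(\ell^{-a(h-2)})$ to the density at $0$, so $\sigma_\ell(0)$ equals that density, which is $1+O(\ell^{-2})$. For the boundedly many small $\ell$, Hensel's lemma shows that the vectors congruent to $(1,1,0,\dots,0)$ modulo $4\ell$ contribute at least $(4\ell)^{-h}$. At $p$, consider the vectors whose first three coordinates reduce to a nonzero isotropic vector. They have measure $(p^2-1)/p^3$, and $\ip{x}{x}$ is uniformly distributed on $p\Z_p$ over them. Hence $\sigma_p(0)\ge1-p^{-2}$.
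\end{proof}

\begin{proposition}\label{prop:moments}
We have $\E|X|\asymp R^v/\Delta$. Suppose further that $R^2<p$, that $1\le i\le s$ and $B>0$, and that either $i=1$ or $B^2\ge p$. Let $N_i(B)$ be the number of tuples $(\xi,\xi',\gamma_1,\dots,\gamma_i)$ in which $\xi,\xi'\in X$ are distinct, and $\gamma_1,\dots,\gamma_i\in\Lambda$ are linearly independent, orthogonal to $\xi$ and $\xi'$, and of length at most $B$. Then
\[
\E N_i(B)\ll\Big(\frac{R^v}{\Delta}\Big)^2\Big(\frac{B^v}{\Delta R^2}\Big)^i.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:SW}, homogeneity and Lemma \ref{lem:local}(iii), the expected number of nonzero isotropic vectors of length at most $R$ is $cR^v/\Delta$, where $c\asymp1$ is independent of $R$. Imprimitive vectors account for a proportion at most $\sum_{n\ge2}n^{-v}<1/2$ of this. The first assertion follows.

For the second, let $j=i+2$. A tuple counted by $N_i(B)$ is linearly independent, and its Gram matrix has the form
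\[
G=\begin{pmatrix}0&b\\ b&0\end{pmatrix}\oplus G',\qquad 0<|b|\le R^2,
\]
where the entries of $G'$ have absolute value at most $B^2$. We claim that, for each $b$,
\begin{equation}\label{sump}
\sum_{G'}\sigma_p(G)\ll B^{i(i+1)}.
\end{equation}
Note that $p\nmid b$. There are $(p^2-1)p$ pairs of isotropic vectors in $\F_p^3$ with inner product $b$, and the orthogonal complement of each pair is a non-isotropic line.

If $i=1$, this gives $\nu(G)\le2p^3$, so $\sigma_p(G)\ll1$ by Lemma \ref{lem:local}(ii). Since $G'=\ip{\gamma_1}{\gamma_1}$ is a positive integer, it takes at most $B^2$ values, and \eqref{sump} holds.

Suppose instead that $B^2\ge p$. The sum of $\nu(G)$ over all residue classes of $G'$ modulo $p$ is at most $p^{3+i}$, and each class contains $O\big((B^2/p)^{i(i+1)/2}\big)$ of the matrices $G'$. As $J-3j+3+i=i(i+1)/2$, Lemma \ref{lem:local}(ii) again gives \eqref{sump}.

Summing Theorem \ref{thm:SW} over $b$ and $G'$, and using Lemma \ref{lem:local}, we conclude that
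\[
\E N_i(B)\ll\Delta^{-i-2}\,(R^2B^i)^{v-i-1}\cdot R^2\cdot B^{i(i+1)}=\Delta^{-i-2}R^{2v-2i}B^{iv}.\qedhere
\]
\end{proof}

We now fix the radii. Given an integer $k\ge2$ and a real number $0<\mu\le1$, define $R$, $A$ and $H$ by
\[
R^v=C_0k\Delta,\qquad A^v=\mu\Delta R^2,\qquad H=AR,
\]
where $C_0=C_0(s)\ge1$ is chosen so that $\E|X|\ge4k$. Since $\Delta^2=p^{v-1}$, we have
\begin{equation}\label{sizes}
A^2\asymp p\,(\mu k)^{2/v}\Big(\frac{p}{k^2}\Big)^{(v-2)/v^2},\qquad
H\asymp p\,(\mu k)^{1/v}\Big(\frac{k^2}{p}\Big)^{1/v^2}.
\end{equation}
We shall always choose $k$ and $\mu$ so that
\begin{equation}\label{cond}
A^2\ge p\qquad\text{and}\qquad 2H<p.
\end{equation}
Then $R^2<p$ and $H\ge p^{1/2}$. In this notation, \eqref{Lsize} and Proposition \ref{prop:moments} give
\begin{equation}\label{basic}
|L|\gg\mu H^2,\qquad \E N_i(2A)\ll k^2\mu^i\quad(1\le i\le s).
\end{equation}

\begin{corollary}\label{cor:tail}
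Assume \eqref{cond} and let $\lambda\ge2$. The expected number of pairs of distinct $\xi,\xi'\in X$ with $|S(\xi,\xi')|\ge\lambda$ is $O(k^2\mu\lambda^{-s})$.
\end{corollary}

\begin{proof}
Take such a pair, write $S=S(\xi,\xi')$, and let $a\le 2A$ be the length of a shortest nonzero vector in $S$. Distinct points of $S$ are at distance at least $a$. By comparing volumes, a subspace of dimension less than $s$ contains at most $(6A/a)^s$ of them.

If $(6A/a)^s\le\lambda/2$, then choosing vectors one at a time gives at least $(\lambda/2)^s$ linearly independent $s$-tuples in $S$. The expected number of such pairs is $\ll\lambda^{-s}\,\E N_s(2A)\ll k^2\mu^s\lambda^{-s}$.

Otherwise $a\le B$, where $B=6A(\lambda/2)^{-1/s}$. The expected number of these pairs is at most $\E N_1(B)\ll k^2\mu\lambda^{-v/s}$. Since $\mu\le1$ and $v\ge s^2$, both bounds are acceptable.
\end{proof}

Finally, we record the sizes that occur for small $k$. Let $\delta=1/(4v^2)$, and suppose that $k\le p^\delta$ and $\mu k\gg1$. By \eqref{sizes}, $A^2/p$ tends to infinity with $p$, and $H\ll p^{1-4\delta}k$. So for large $p$ the conditions \eqref{cond} hold, and the point set of Lemma \ref{lem:reduce} satisfies
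\begin{equation}\label{small}
|\P|\asymp kH,\qquad p^{1/2}\le|\P|\le p^{1-\delta}.
\end{equation}

\section{Proof of the result for multiplicity two (Theorem \ref{thm:two})}
The plan is to make each set $S(\xi,\xi')$ at most one-dimensional. Three curves through two points then correspond to three collinear lattice points, which we can exclude by a congruence condition.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $s=2$, so that $v=25$ and $1/(4v^2)=1/2500$. Let $\mu=ck^{-1/2}$, where $c\in(0,1)$ is a small absolute constant. Then \eqref{cond} and \eqref{small} hold for large $p$.

Let $q$ be a prime with $2k^{1/4}<q\le4k^{1/4}$. Having chosen the random lattice $\Lambda$, choose a homomorphism $\varphi\colon\Lambda\to\F_q^2$ uniformly at random. Call a pair of distinct $\xi,\xi'\in X$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $S(\xi,\xi')$ contains two linearly independent vectors;
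\item[(b)] $|S(\xi,\xi')|\ge q$;
\item[(c)] $S(\xi,\xi')$ contains a primitive vector $w$ with $\varphi(w)=0$.
\end{enumerate}
By \eqref{basic}, the expected number of pairs of type (a) is $O(k^2\mu^2)$. By Corollary \ref{cor:tail}, that of type (b) is $O(k^2\mu q^{-2})$. For a primitive vector $w$, the image $\varphi(w)$ is uniform in $\F_q^2$, so that of type (c) is at most $q^{-2}\,\E N_1(2A)\ll k^2\mu q^{-2}$. The total is $O(ck)$, which is at most $k$ when $c$ is small enough.

Since $\E|X|\ge4k$, we can fix $\Lambda$ and $\varphi$ for which $|X|$ exceeds the number of bad pairs by at least $3k$. Deleting one element from each bad pair, we find a set $Y\subset X$ of size $k+1$ containing no bad pair.

The $q$ sets $\{(u,u^2+b):u\in\F_q\}$, for $b\in\F_q$, partition $\F_q^2$, and none of them contains three collinear points. One of them has a preimage $L'\subset L$ under $\varphi$ with $|L'|\ge|L|/q$.

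Let $\xi,\xi'\in Y$ be distinct, and suppose that a fibre of $e_{\xi,\xi'}$ contains three elements of $L'$. As (a) fails, they can be written as $\gamma$, $\gamma+aw$, $\gamma+a'w$, with $w$ primitive and $0<a<a'$ integers. The set $S(\xi,\xi')$ contains $w,2w,\dots,a'w$. Since (b) and (c) fail, we have $a'<q$ and $\varphi(w)\ne0$. The three elements are therefore mapped by $\varphi$ to three distinct collinear points, a contradiction.

Lemma \ref{lem:reduce} now applies with $t=2$. By \eqref{basic} and \eqref{small},
\[
|\C|\gg\frac{\mu H^2}{q}\gg\frac{H^2}{k^{3/4}}\gg\frac{|\P|^2}{k^{11/4}}.
\]
Since $I(\P,\C)=k|\C|$, this gives $I(\P,\C)\gg k^{1/12}(|\P||\C|)^{2/3}$. We also have $|\P|\ll|\C|$ and $|\P|\le p$, so the other three terms of \eqref{STp} are $O(I(\P,\C)/k)$. This proves the last assertion.
\end{proof}

\section{Proofs of Theorems \ref{thm:trivial} and \ref{thm:range}}
For larger multiplicities we replace the congruence condition by random sampling. Both theorems follow from the next statement.

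\begin{proposition}\label{prop:general}
Let $s,t,k\ge2$ and $1/k\le\mu\le1$, and assume \eqref{cond}. There is an arrangement of points and parabolas in $\F_p^2$, with two degrees of freedom and multiplicity $t$, in which every parabola contains exactly $k$ points, $|\P|\asymp kH$, and
\[
|\C|\gg(\mu k)^{1-1/s}\,k^{-2/t}\,\frac{|\P|^2}{k^3}.
\]
\end{proposition}

\begin{proof}
Let $\lambda=C_1(\mu k)^{1/s}$. If $C_1\ge2$ is a large enough constant, Corollary \ref{cor:tail} shows that the expected number of pairs with $|S(\xi,\xi')|\ge\lambda$ is at most $k$. As before, we can fix $\Lambda$ and a set $Y\subset X$ of size $k+1$ containing no such pair. Then $e_{\xi,\xi'}$ is at most $\lambda$-to-one on $L$ for all distinct $\xi,\xi'\in Y$.

Select each element of $L$ independently with probability $\theta=k^{-2/t}/(2\lambda)$. Discard a selected element if, for some pair in $Y$, its fibre under $e_{\xi,\xi'}$ contains at least $t$ other selected elements. There are at most $k^2$ unordered pairs in $Y$. So a given element, once selected, is discarded with probability at most $k^2(\lambda\theta)^t\le1/2$.

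For some outcome, the set $L'$ of remaining elements therefore satisfies
\[
|L'|\ge\frac{\theta|L|}{2}\gg(\mu k)^{-1/s}k^{-2/t}\mu H^2.
\]
Each $e_{\xi,\xi'}$ is at most $t$-to-one on $L'$, and Lemma \ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Choose $s\ge\max\{2,1/\varepsilon\}$, and take $\delta=1/(4v^2)$ and $\mu=1$. Then \eqref{cond} and \eqref{small} hold for large $p$, and Proposition \ref{prop:general} gives $|\C|\gg|\P|^2k^{-2-2/t-1/s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Take $s=2$. For $0\le\rho\le1/2$, put
\[
\eta=\frac{\rho(1-2\rho)}{v},\qquad \kappa=\frac{(1-\rho)(1-2\rho)}{v^2},\qquad
F(\rho)=\frac{2-2\kappa-\rho+\eta/4}{1-\kappa+\rho}.
\]
The function $F$ is continuous, with $F(0)=2$ and $F(1/2)=1$. Fix $\rho\in(0,1/2)$ with $F(\rho)=\beta$. Then $0<\eta<\rho$ and $\kappa>0$.

Let $k=\lfloor p^\rho\rfloor$, $\mu=p^\eta/k$ and $t=\lceil8\rho/\eta\rceil$. By \eqref{sizes}, we have $A^2\gg p^{1+2\eta/v}$ and $H\asymp p^{1-\kappa}$. So for large $p$ we have $1/k\le\mu\le1$, and \eqref{cond} holds. Proposition \ref{prop:general} gives an arrangement with $|\C|\gg p^{\eta/4}|\P|^2/k^3$. After discarding some parabolas, we may assume that
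\[
|\P|\asymp p^{1-\kappa+\rho},\qquad |\C|\asymp p^{\eta/4}\frac{|\P|^2}{k^3}\asymp p^{2-2\kappa-\rho+\eta/4}\asymp|\P|^\beta.
\]
Writing $I=I(\P,\C)=k|\C|$, we obtain
\[
(|\P||\C|)^{2/3}\ll p^{-\eta/12}I,\qquad |\P|+|\C|\ll p^{-\rho}I,\qquad \frac{|\P||\C|}{p}\ll p^{-\kappa}I.
\]
The theorem follows with any positive $\delta<\min\{\eta/12,\kappa\}$.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{There is no partition theorem for conics}
Real incidence bounds are usually proved by dividing the point set into classes in such a way that each curve visits few of them. For example, by a theorem of Agarwal and Matou\v sek \cite{AM}, any finite set $\P\subset\R^2$ can be divided into classes of size comparable to $|\P|/D$ so that every conic meets, without containing, only $O(D^{1/2})$ classes. The trivial bound is $O(D)$. Over $\F_p$, no fixed power can be saved on the trivial bound, even for sets of fewer than $p$ points.

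\begin{theorem}\label{thm:partition}
For every $\varepsilon>0$ there are $\delta>0$ and $D_0$ with the following property. If $p$ is a sufficiently large prime and $D_0\le D\le p^\delta$, then there is a set $\P\subset\F_p^2$ with $p^{1/2}\le|\P|\le p^{1-\delta}$ such that, for every partition of $\P$ into classes of size at most $|\P|/D$, some parabola containing at most $D$ points of $\P$ meets $\gg_\varepsilon D^{1-\varepsilon}$ classes.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:trivial} with $\varepsilon/2$ in place of $\varepsilon$, with $t=\max\{2,\lceil4/\varepsilon\rceil\}$, and with $k=\lfloor cD^{1/(1+\varepsilon)}\rfloor$ for a small constant $c\in(0,1)$. We have $k\ge2$ if $D_0$ is large. Then $|\C|\ge c_1|\P|^2k^{-2-\varepsilon}$, where $c_1>0$ depends only on $\varepsilon$.

Suppose that every parabola of $\C$ meets at most $k/2$ classes. Then each of them contains at least $k/2$ unordered pairs of points lying in a common class. There are at most $|\P|^2/(2D)$ such pairs in $\P$, and each lies on at most $t$ parabolas. Hence $k|\C|\le t|\P|^2/D$, and so $k^{1+\varepsilon}\ge c_1D/t$. This is false when $c$ is small enough. Thus some parabola of $\C$ meets more than $k/2\gg D^{1-\varepsilon}$ classes.
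\end{proof}

\subsection{Configurations that do not come from characteristic zero}
Grosu \cite{Grosu} showed that extremely small configurations in $\F_p^2$ can be lifted to $\mathbb C^2$. For the purposes of incidence bounds, it would be enough to model a proportion $p^{-o(1)}$ of the incidences of a small configuration. This is not possible in general, even if the model may use varieties of any prescribed degree and dimension.

\begin{theorem}\label{thm:lift}
For every integer $D\ge2$ there is $\eta>0$ with the following property. For every sufficiently large prime $p$, there is an arrangement $(\P,\C)$ of at most $p^{1-\eta}$ points and a set of parabolas in $\F_p^2$ such that no subgraph of its incidence graph with at least $p^{-\eta}I(\P,\C)$ edges is isomorphic to the incidence graph of a set of points and a set of varieties of degree at most $D$ in $\R^D$.
\end{theorem}

\begin{proof}
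Fox, Pach, Sheffer, Suk and Zahl \cite[Theorem 1.5]{FPSSZ} proved that $m$ points and $n$ varieties of bounded degree in $\R^D$, with boundedly many of the varieties through any two of the points, determine
\[
O\Big(m^{\frac{2D-2}{2D-1}+\varepsilon'}n^{\frac{D}{2D-1}}+m+n\Big)
\]
incidences, for every $\varepsilon'>0$.

Apply Theorem \ref{thm:trivial} with $t=8D$, $\varepsilon=1/(4D)$ and $k=\lfloor p^\delta\rfloor$. Then $|\P|^2\ll|\C|k^{2+1/(2D)}$ and $|\P|\ll|\C|$. Every subgraph inherits the multiplicity condition. So a subgraph that can be realised in $\R^D$ has
\[
\ll p^{\varepsilon'}|\C|\,k^{\frac{(2+1/(2D))(D-1)}{2D-1}}+|\C|\ll p^{\varepsilon'}k^{-1/(4D)}\,I(\P,\C)
\]
edges. Taking $\varepsilon'=\eta=\delta/(12D)$ completes the proof.
\end{proof}

\end{document}
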